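\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dv}{\operatorname{\underline{dim}}}

\begin{document}
\title{On the support of cluster expansions from unpunctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion formula of Schiffler and Thomas shows that cluster variables from an unpunctured surface have non-negative Laurent coefficients. We determine exactly which coefficients are positive, for every cluster monomial and every triangulation. The answer consists of linear inequalities, which describe the Newton polytope of the $F$-polynomial, and a parity condition on closed curves. All lattice points in the relative interior of the polytope occur, but boundary points can be missing. We show that none is ever missing if and only if the surface is a polygon, an annulus, a pair of pants with three marked points, or a one-holed torus with one marked point. In particular, Fei's saturation conjecture is false.
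\end{abstract}
\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, is generated by \emph{cluster variables}, which are produced from an initial \emph{cluster} $x_1,\dots,x_n$ by iterated mutation. A product of variables from a single cluster is a \emph{cluster monomial}. By \cite{FZ4}, every cluster monomial in a cluster algebra of geometric type has an expansion
\begin{equation}\label{eq intro}
\mu\sum_{e\in\Z^n}c_e\,\hat y_1^{e_1}\cdots\hat y_n^{e_n},
\end{equation}
where $\mu$ and the $\hat y_j$ are Laurent monomials in the initial and frozen variables. The polynomial $F=\sum c_ey^e$ is its \emph{$F$-polynomial}. The set of all $e$ with $c_e\neq0$ is the \emph{support} of $F$, and its convex hull is the \emph{Newton polytope}. One calls $F$ \emph{saturated} if the support contains all lattice points of the Newton polytope.

Fomin, Shapiro and Thurston \cite{FST} attached cluster algebras to marked surfaces. For surfaces without punctures, Schiffler and Thomas \cite{ST} wrote each cluster variable as a sum over paths in a triangulation, and concluded that $c_e\ge0$. Their formula does not say whether a path of a prescribed weight exists, except by a search through the paths. Our first main result, Theorem \ref{thm 1}, answers this question. It gives a necessary and sufficient condition for $c_e>0$, for all cluster monomials and all triangulations.

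It follows that $c_e>0$ at every lattice point in the relative interior of the Newton polytope, and that $y^{2e}$ occurs in $F^2$ for every lattice point $e$ of the polytope (Corollary \ref{cor 1}).

Our second main result, Theorem \ref{thm 2}, lists the unpunctured surfaces for which the $F$-polynomials of all cluster monomials are saturated. They are the polygons, the annuli and two further surfaces.

Let us compare this with earlier work. The formula of \cite{ST} has been extended to principal coefficients \cite{S}, to punctured surfaces \cite{MSW1} and to punctured orbifolds \cite{BKKOY}. The inequality $c_e\ge 0$ is now known for all skew-symmetrizable cluster algebras \cite{LS,GHKK}. Concerning the support, Fei \cite{F} conjectured that the $F$-polynomial of a cluster monomial is always saturated, and that $c_e=1$ only at the vertices of the Newton polytope. He proved both statements for acyclic initial quivers. Mattoo and Sherman-Bennett \cite{MSB} proved saturation for cluster variables of types $A$ and $D$ with arbitrary initial seed, and Evans \cite{E} proved a saturation theorem for Markov polynomials. Both conjectures of Fei are asserted in general by Li and Pan \cite{LP} (we refer to the arXiv version). Examples \ref{ex torus} and \ref{ex vertex}, which have rank five and can be checked by hand, show that these two assertions do not hold as stated. We make no use of \cite{LP}.

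The rounding argument in Lemma \ref{lem round} is a known technique for inequalities in two variables with unit coefficients, see \cite{APT,LM}. A criterion of the same shape as ours, with inequalities and a parity condition on closed curves, appears in Schrijver's theorem on disjoint circuits in a graph on a surface \cite{Sch}. The new step that makes this technique apply to cluster expansions is Lemma \ref{lem slide}. Its use of an extremal configuration for a linear functional is in the spirit of \cite{KT}.

Section \ref{sect surfaces} fixes notation. Section \ref{sect expansions} contains the statement of the first theorem, examples and consequences, and Section \ref{sect proof} contains its proof. Saturation is treated in Section \ref{sect sat}.

\section{Cluster algebras from surfaces}\label{sect surfaces}

Let $S$ be a compact connected oriented surface with non-empty boundary, and let $M\subset\partial S$ be a finite set meeting every boundary component. Arcs, compatibility and triangulations are as in \cite{FST,ST}. Fix a triangulation $T$, with arcs $\tau_1,\dots,\tau_n$ and boundary arcs $\tau_{n+1},\dots,\tau_{n+m}$. The word \emph{arc} alone never means a boundary arc. Every triangle has three different sides.

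Let $b_{ij}$ be the number of triangles in which $\tau_j$ follows $\tau_i$ clockwise, minus the number in which $\tau_i$ follows $\tau_j$ clockwise. The cluster algebra $\mathcal A(S,M)$ has extended exchange matrix $\tilde B=(b_{ij})_{i\le n+m,\,j\le n}$, and its cluster variables $x_\gamma$ are indexed by the arcs $\gamma$. Put $x_i=x_{\tau_i}$ and $\hat y_j=\prod_{i=1}^{n+m}x_i^{b_{ij}}$. For a vector $e$ we write $e_{\tau_i}=e_i$.

A \emph{multi-arc} $\Gamma$ is a finite multiset of pairwise compatible arcs. The cluster monomials are the products $x_\Gamma=\prod_{\gamma\in\Gamma}x_\gamma$. Draw the members of $\Gamma$ that are not in $T$ with disjoint interiors and with as few crossings with $T$ as possible. Let $P$ be the set of crossing points. The triangulation cuts these curves into \emph{corner pieces}, which join two sides of a triangle, and \emph{terminal pieces}, which join a side to the opposite vertex.

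A \emph{corner} $\kappa$ is an angle of a triangle whose two sides are arcs. We name these sides $s(\kappa)$ and $t(\kappa)$, so that a curve cutting off the angle from $s(\kappa)$ to $t(\kappa)$ has the apex on its right. Equivalently, $s(\kappa)$ follows $t(\kappa)$ clockwise. Let $m_\kappa$ be the number of corner pieces cutting off $\kappa$. We number them starting at the apex, and write $p_{\kappa,j}\in s(\kappa)$ and $q_{\kappa,j}\in t(\kappa)$ for the ends of the $j$-th one.

The relations $q_{\kappa,j}<p_{\kappa,j}$ generate a partial order on $P$. A subset $I\subset P$ is an \emph{ideal} if $p_{\kappa,j}\in I$ implies $q_{\kappa,j}\in I$. For $X\subset P$, let $\dv X=(|X\cap\tau_1|,\dots,|X\cap\tau_n|)$.

We use the known expansion formula \cite{ST,S,MSW1} in the form given by the order ideals of \cite[Section 5]{MSW2}. The statement for multi-arcs follows from that for arcs by multiplication.

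\begin{thm}\label{thm known}
The $F$-polynomial of $x_\Gamma$ is $F_\Gamma=\sum_I y^{\dv I}$, where $I$ runs over the ideals of $P$. Moreover, $x_\Gamma=\mu_\Gamma F_\Gamma(\hat y)$ for a Laurent monomial $\mu_\Gamma$ in $x_1,\dots,x_{n+m}$.
\end{thm}

We write $c_e$ for the coefficients of $F_\Gamma$ and $N_\Gamma$ for its Newton polytope. By the following well-known fact, the $c_e$ are also the Laurent coefficients of $x_\Gamma$.

\begin{lem}\label{lem rank}
The monomials $\hat y^e$, $e\in\Z^n$, are pairwise distinct.
\end{lem}

\begin{proof}
Suppose that $\tilde Be=0$, and extend $e$ by zero to the boundary arcs. Let $\sigma_0,\dots,\sigma_k$ be the elements of $T$ met when turning counterclockwise about a marked point, so that $\sigma_0$ is a boundary arc. Let $\rho_j$ be the third side of the triangle between $\sigma_{j-1}$ and $\sigma_j$. This triangle contributes $e_{\sigma_j}-e_{\rho_j}$ to the entry $\sigma_{j-1}$ of $\tilde Be$, and $e_{\rho_j}-e_{\sigma_{j-1}}$ to the entry $\sigma_j$. Adding the entries $\sigma_0,\dots,\sigma_{j-1}$ gives $e_{\sigma_{j-1}}+e_{\sigma_j}-e_{\rho_j}=0$. This holds at all three angles of every triangle, so $e=0$.
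\end{proof}

\section{Cluster expansions}\label{sect expansions}

\subsection{$(T,\Gamma)$-admissible vectors}

The points of $P$ divide the arcs of $T$ into intervals, which we call \emph{gaps}. A \emph{gate} $u$ is a gap together with a direction in which to cross it, and $\bar u$ is the same gap with the other direction. If $u$ lies on $\tau$, let $R(u)$ be the set of points of $P\cap\tau$ that are on the right of a traveller passing through $u$. Thus $P\cap\tau=R(u)\sqcup R(\bar u)$.

Let $\kappa$ be a corner and $0\le j\le m_\kappa$. Let $u_{\kappa,j}$ be the gate on $s(\kappa)$ pointing into the triangle of $\kappa$, and $v_{\kappa,j}$ the gate on $t(\kappa)$ pointing out of it, for which
\[
R(u_{\kappa,j})=\{p_{\kappa,1},\dots,p_{\kappa,j}\},\qquad
R(v_{\kappa,j})=\{q_{\kappa,1},\dots,q_{\kappa,j}\}.
\]

Let $e\in\Z^n$, and put $e_u=e_\tau$ for a gate $u$ on $\tau$. We define a directed graph $G$ whose vertices are the gates and one extra vertex $o$. Its edges and their \emph{costs} are as follows.
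\begin{itemize}
\item[(E1)] For each corner $\kappa$ and $0\le j\le m_\kappa$, there is a \emph{right turn} $u_{\kappa,j}\to v_{\kappa,j}$ of cost $0$ and a \emph{left turn} $\bar v_{\kappa,j}\to\bar u_{\kappa,j}$ of cost $e_{t(\kappa)}-e_{s(\kappa)}$.
\item[(E2)] If $u$ and $u^+$ cross the same arc in the same direction and $R(u^+)=R(u)\sqcup\{p\}$, there is a \emph{left step} $u\to u^+$ of cost $0$ and a \emph{right step} $u^+\to u$ of cost $1$. We call these steps \emph{over $p$}.
\item[(E3)] If $R(u)=\emptyset$, there are edges $o\to u$ and $u\to o$ of cost $0$, an edge $\bar u\to o$ of cost $e_u$, and an edge $o\to\bar u$ of cost $-e_u$.
\end{itemize}
Walks in $G$ are directed and may repeat vertices and edges. The cost of a walk is the sum of the costs of its edges. It is an affine function of $e$ with integer coefficients.

\begin{definition}
A vector $e\in\Z^n$ is \emph{$(T,\Gamma)$-admissible} if
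\begin{itemize}
\item[(A1)] every closed walk in $G$ has non-negative cost, and
\item[(A2)] whenever $u$ is a gate, $W_1$ is a walk from $u$ to $\bar u$, $W_2$ is a walk from $\bar u$ to $u$, and $\cost W_1+\cost W_2=0$, the integer $e_u+\cost W_1$ is even.
\end{itemize}
The set of these vectors is denoted by $\mathcal E_T(\Gamma)$.
\end{definition}

\subsection{Expansion formula}

\begin{thm}\label{thm 1}
Let $T$ be a triangulation of an unpunctured surface and let $\Gamma$ be a multi-arc. Then
\[
x_\Gamma=\mu_\Gamma\sum_{e\in\mathcal E_T(\Gamma)}c_e\,\hat y^e,
\]
where the monomials are pairwise distinct and every coefficient $c_e$ in the sum is a strictly positive integer. Moreover, a vector $e\in\Z^n$ lies in $N_\Gamma$ if and only if it satisfies \textup{(A1)}.
\end{thm}

In particular, for a single arc $\gamma$, the weights of the $(T,\gamma)$-paths of \cite{ST} are exactly the monomials $\mu_\gamma\hat y^e$ with $e\in\mathcal E_T(\gamma)$.

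The theorem is proved in Section \ref{sect proof}. In the examples, we describe an arc by listing the indices of the arcs that it crosses, together with the order relations between consecutive crossing points.

\begin{example}{\bf The pentagon.}
Let $\gamma$ be the arc $1<2$, so that $F_\gamma=1+y_1+y_1y_2$. The closed walks that leave $o$, take one step and return to $o$ give $0\le e_i\le1$. For the unique corner $\kappa$, the walk $o\to u_{\kappa,1}\to v_{\kappa,1}\to o$ gives $e_2\le e_1$.
\end{example}

\begin{example}\label{ex torus}{\bf The one-holed torus with two marked points.}
Glue four triangles whose sides, in clockwise order, are
\[
(1,2,5),\qquad(2,3,4),\qquad(3,4,5),\qquad(1,6,7).
\]
The result is a torus with one boundary component $\tau_6\cup\tau_7$. The arcs $\tau_1,\dots,\tau_5$ are loops at a marked point $z$, and no arc of $T$ ends at the other marked point $z'$. Let $\gamma$ be the loop at $z'$ which forms a triangle with $\tau_6$ and $\tau_7$. It passes once around $z$, and so it is the chain
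\[
1<2<3<4<2<5<3<4<5<1.
\]
The support of $F_\gamma$ contains $0$ and $(2,2,2,2,2)$, so $e=(1,1,1,1,1)$ lies in $N_\gamma$. But the only ideal with five elements has vector $(1,2,1,1,0)$. Hence $c_e=0$, and $F_\gamma$ is not saturated. Explicitly,
\[
x_\gamma=\frac{x_6^2+x_7^2}{x_1}+x_6x_7\left(
\frac{x_1^2+x_2^2+x_5^2}{x_1x_2x_5}+\frac{x_2^2+x_3^2+x_4^2}{x_2x_3x_4}+\frac{x_3^2+x_4^2+x_5^2}{x_3x_4x_5}\right),
\]
and the missing monomial is $x_6x_7/x_1$.

To see the failure of (A2), note that each arc has three gaps and that all turns have cost $0$ at $e$. Let $u$ be the middle gate on $\tau_2$ pointing into the triangle $(2,3,4)$. Using only middle gates, take $W_1$ through the arcs $2,3,4,2$ and $W_2$ through $2,5,3,4,5,2$. Both walks have cost $0$, while $e_u=1$.
\end{example}

\subsection{Positivity}

Theorem \ref{thm 1} has the following consequences, which do not mention the graph $G$.

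\begin{cor}\label{cor 1}
Let $e$ be a lattice point of $N_\Gamma$, and let $\Phi$ be the smallest face of $N_\Gamma$ containing $e$.
\begin{itemize}
\item[(a)] We have $c_e>0$ if and only if $e$ is an integral affine combination of points of the support that lie in $\Phi$.
\item[(b)] If $e$ lies in the relative interior of $N_\Gamma$, then $c_e>0$.
\item[(c)] The coefficient of $y^{2e}$ in $F_\Gamma^2$ is positive.
\end{itemize}
\end{cor}

\begin{proof}
(a) One implication is trivial. Suppose that $c_e=0$. By Theorem \ref{thm 1}, condition (A2) fails at $e$ for some $u,W_1,W_2$. The affine function $\cost W_1+\cost W_2$ is non-negative on the support, hence on $N_\Gamma$. It vanishes at $e$, hence on $\Phi$. By Theorem \ref{thm 1} again, the affine function $e_u+\cost W_1$ takes even values at all points of the support in $\Phi$, and therefore at their integral affine combinations. Its value at $e$ is odd.

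(b) Here $\Phi=N_\Gamma$. The support contains $0$, and a maximal chain of ideals adds the points of $P$ one at a time. So the integral affine span of the support contains every integer vector that vanishes on the arcs not crossed by $\Gamma$. Now apply (a).

(c) This follows from Theorem \ref{thm 1} and Lemma \ref{lem double} below.
\end{proof}

For an arc in a polygon, all nonzero coefficients equal one \cite{ST}, and all points of the support are vertices, being $0/1$ vectors. In general a coefficient one need not belong to a vertex.

\begin{example}\label{ex vertex}
In Example \ref{ex torus}, let $\gamma'$ be the loop at $z'$ given by
\[
1>5>4>3<4>3<4<2<5>4>3<4<2>1.
\]
It is obtained by placing $2,2,3,5,2$ points on $\tau_1,\dots,\tau_5$, joining them by disjoint corner pieces in the first three triangles, and joining the two points on $\tau_1$ to $z'$. Thus it is an arc. It is compatible with $\gamma$ because it does not end at $z$. Let $\Gamma=\{\gamma,\gamma'\}$ and $e=(3,1,3,3,2)$.

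For any ideal, $\gamma$ contributes at most $0$ to $e_5-e_2$, with equality only if it contributes $0$ or $2$ to $e_2$. The arc $\gamma'$ contributes at most $1$, with equality only if the ideal contains its first $5$, omits its last $2$, and contains both or neither of the middle points $2<5$.

An ideal with vector $e$ therefore contains at most the first point of $\gamma$, and it contains both points $5$ of $\gamma'$. The latter force three points labelled $3$ and three labelled $4$, and $e_1=3$ forces the three available points labelled $1$. Hence $c_e=1$.

Removing from this ideal the middle points $2,5$ of $\gamma'$ and the two points after them gives an ideal with vector $e^-=(3,0,2,2,1)$. Adding instead the next eight points of $\gamma$ gives $e^+=(3,3,5,5,4)$. Since $3e=2e^-+e^+$, the point $e$ is not a vertex of $N_\Gamma$.
\end{example}

\section{Proof of Theorem \ref{thm 1}}\label{sect proof}

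\subsection{Weak ideals}

For a function $f:P\to\mathbb R$ and a gate $u$, put
\[
h_f(u)=\sum_{p\in R(u)}f(p).
\]
If $f$ is the indicator function of $X\subset P$, we write $h_X$. We call $X$ a \emph{weak ideal} if
\begin{equation}\label{eq weak}
h_X(u_{\kappa,j})\le h_X(v_{\kappa,j})\qquad\text{for all $\kappa$ and all }0\le j\le m_\kappa.
\end{equation}
Ideals are weak ideals. The converse is false, but the two notions give the same vectors.

\begin{lem}\label{lem slide}
If there is a weak ideal with vector $e$, then there is an ideal with vector $e$.
\end{lem}

\begin{proof}
We first construct a function $w$ on the gates such that
\begin{equation}\label{eq w}
w(\bar u)=-w(u),\qquad w(v_{\kappa,j})-w(u_{\kappa,j})=1\quad\text{for }0<j<m_\kappa.
\end{equation}
For $0<j<m_\kappa$, call the region between the pieces $j$ and $j+1$ of $\kappa$ a \emph{rectangle}. Its two ends are the gaps of $u_{\kappa,j}$ and $v_{\kappa,j}$. A gap is an end of at most one rectangle on each side. There is no cyclic chain of rectangles, since its sides would be closed curves contained in the interiors of the arcs of $\Gamma$. So the rectangles form disjoint linear chains.

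Travel along each chain from one end to the other. Give the value $i$ to the $i$-th gate passed, and the value $-i$ to its reverse. Give the value $0$ to all remaining gates. Then (\ref{eq w}) holds, in whichever direction a rectangle was traversed.

Among the weak ideals with vector $e$, choose $X$ minimizing
\[
E(X)=\sum_{\text{gates }u}w(u)\,h_X(u).
\]
Suppose that $X$ is not an ideal, say $p_{\kappa,k}\in X$ and $q_{\kappa,k}\notin X$. We drop the index $\kappa$ and put $\delta(j)=h_X(v_j)-h_X(u_j)$. Then $\delta(0)=0$, and $\delta(k-1)=\delta(k)+1\ge1$. Let $i<k$ be maximal with $\delta(i-1)=0$. Then
\[
p_i\notin X,\qquad q_i\in X,\qquad \delta(j)\ge1\quad\text{for }i\le j<k.
\]
Consider the sets
\[
X'=(X\setminus\{q_i\})\cup\{q_k\},\qquad X''=(X\setminus\{p_k\})\cup\{p_i\},
\]
which both have vector $e$. Passing to $X'$ lowers $h_X$ by one at $v_j$ and raises it by one at $\bar v_j$, for $i\le j<k$. Passing to $X''$ lowers it by one at $\bar u_j$ and raises it by one at $u_j$, for the same $j$. No other values change.

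We claim that $X'$ and $X''$ are weak ideals. The inequality (\ref{eq weak}) for a pair $(\kappa',j')$ can be written as
\[
h_X(\bar u_{\kappa',j'})+h_X(v_{\kappa',j'})\ge e_{s(\kappa')},
\]
so only the lowered values can do harm. Both gates in this inequality point out of the triangle of $\kappa'$, and neither lies between two pieces of another corner of that triangle. Hence, for $i\le j<k$, the gates $v_j$ and $\bar u_j$ occur only in the inequality for $(\kappa,j)$. That inequality survives because $\delta(j)\ge1$. This proves the claim.

By (\ref{eq w}),
\[
\bigl(E(X')-E(X)\bigr)+\bigl(E(X'')-E(X)\bigr)
=2\sum_{j=i}^{k-1}\bigl(w(u_j)-w(v_j)\bigr)=-2(k-i)<0.
\]
This contradicts the choice of $X$.
\end{proof}

\subsection{Potentials}

Fix $e\in\Z^n$, and put $\bar o=o$ and $e_o=0$. By inspection of (E1)--(E3), every edge $u\to v$ has a \emph{reverse} $\bar v\to\bar u$, and
\begin{equation}\label{eq reverse}
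\cost(\bar v\to\bar u)=\cost(u\to v)+e_v-e_u.
\end{equation}
Given a real function $h$ on the vertices of $G$, the \emph{slack} of $u\to v$ is
\[
h(v)-h(u)+\cost(u\to v).
\]
We call $h$ a \emph{potential} if all slacks are non-negative and $h(u)+h(\bar u)=e_u$ for all vertices $u$. An edge of slack zero is \emph{tight}. For a potential, (\ref{eq reverse}) shows that an edge and its reverse have the same slack. The cost of a closed walk equals the sum of its slacks, and
\begin{equation}\label{eq tight}
2h(u)=e_u+\cost W\qquad\text{if $W$ is a walk of tight edges from $u$ to $\bar u$.}
\end{equation}

\begin{lem}\label{lem pot}
The potentials are the functions $h_f$, extended by $h_f(o)=0$, where $f:P\to[0,1]$ has sum $e_\tau$ on each arc $\tau$ and satisfies $h_f(u_{\kappa,j})\le h_f(v_{\kappa,j})$ for all $\kappa,j$. A left step over $p$ has slack $f(p)$, and a right step over $p$ has slack $1-f(p)$.
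\end{lem}

\begin{proof}
Let $h$ be a potential. Then $h(o)=0$, and (E3) gives $h(u)=0$ whenever $R(u)=\emptyset$. Choose one crossing direction on each arc, and define $f(p)=h(u^+)-h(u)$ in the notation of (E2). Then $h=h_f$ on the gates with this direction. The identity $h(u)+h(\bar u)=e_u$ shows that $f$ has sum $e_\tau$ on $\tau$ and that $h=h_f$ on all gates. The slacks of the steps are as stated, so $0\le f\le1$, and the right turns give the remaining inequalities.

Conversely, for $f$ as in the statement, $h_f(u)+h_f(\bar u)=e_u$. The edges (E3) are tight, the steps and right turns have non-negative slack, and each left turn is the reverse of a right turn.
\end{proof}

In particular, the integer potentials are the functions $h_X$, where $X$ is a weak ideal with vector $e$.

\begin{lem}\label{lem half}
If a potential exists, then \textup{(A1)} holds. If \textup{(A1)} holds, then there is a potential with values in $\frac12\Z$.
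\end{lem}

\begin{proof}
The first statement follows by summing slacks. Assume (A1). Then the minimal cost $h_0(u)$ of a walk starting at $u$, possibly of length zero, is a well-defined integer. All slacks of $h_0$ are non-negative. By (\ref{eq reverse}), the same holds for $h_1(u)=e_u-h_0(\bar u)$. Hence $(h_0+h_1)/2$ is a potential.
\end{proof}

\begin{lem}\label{lem round}
An integer potential exists if and only if $e$ is admissible.
\end{lem}

\begin{proof}
Let $h$ be an integer potential. Then (A1) holds. In the situation of (A2), all edges of $W_1$ and $W_2$ are tight, so $e_u+\cost W_1$ is even by (\ref{eq tight}).

Conversely, let $e$ be admissible, and let $h$ be a potential with values in $\frac12\Z$. Let $Z$ be the set of vertices where $h$ is not an integer. It is stable under $u\mapsto\bar u$ and does not contain $o$. Number the strongly connected components of the graph of tight edges so that no tight edge leads to a component with a smaller number. Let $\nu(u)$ be the number of the component of $u$.

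If $u\in Z$, then $\nu(u)\ne\nu(\bar u)$. Otherwise there would be walks of tight edges from $u$ to $\bar u$ and back, and they would violate (A2) by (\ref{eq tight}). Round $h(u)$ up if $\nu(u)>\nu(\bar u)$, and down otherwise. This preserves the identities $h(u)+h(\bar u)=e_u$.

An edge with exactly one end in $Z$ has slack at least $\frac12$ and loses at most $\frac12$. An edge $u\to v$ with both ends in $Z$ has integer slack. This slack can become negative only if the edge is tight, $h(u)$ is rounded up and $h(v)$ is rounded down. But if the edge is tight and $h(u)$ is rounded up, then
\[
\nu(v)\ge\nu(u)>\nu(\bar u)\ge\nu(\bar v),
\]
since the reverse edge is tight as well. So $h(v)$ is rounded up. The rounded function is therefore a potential.
\end{proof}

\begin{lem}\label{lem double}
If $e$ satisfies \textup{(A1)}, then $y^{2e}$ occurs in $F_\Gamma^2$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem pot} and \ref{lem half}, there is a potential $h_f$ with $f(P)\subset\{0,\frac12,1\}$. Let $2\Gamma$ consist of two parallel copies $\gamma',\gamma''$ of each member $\gamma$ of $\Gamma$. Each $p\in P$ gives crossing points $p'$ and $p''$ on the respective copies. Put
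\[
X=\{p'\mid f(p)\ge\tfrac12\}\cup\{p''\mid f(p)=1\}.
\]
Then $\dv X=2e$.

Fix a corner, and let $\delta(j)$ be the right side minus the left side of (\ref{eq weak}) for $X$ and $2\Gamma$. Then $\delta(2j)$ is twice the slack of a right turn for $h_f$, so it is non-negative. The two copies of the $j$-th piece contribute to $\delta$ amounts that are both $\ge0$ if $f(q_j)\ge f(p_j)$, and both $\le0$ otherwise. So $\delta(2j-1)$ lies between $\delta(2j-2)$ and $\delta(2j)$. Thus $X$ is a weak ideal for $2\Gamma$. Since $F_{2\Gamma}=F_\Gamma^2$, Lemma \ref{lem slide} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 1}]
By Theorem \ref{thm known} and Lemma \ref{lem slide}, we have $c_e>0$ if and only if there is a weak ideal with vector $e$. By Lemmas \ref{lem pot} and \ref{lem round}, this happens if and only if $e$ is admissible. The monomials are distinct by Lemma \ref{lem rank}.

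If $e\in N_\Gamma$, then some convex combination $f$ of indicator functions of ideals has sum $e_\tau$ on each $\tau$. Then $h_f$ is a potential, and (A1) holds. Conversely, if (A1) holds, Lemma \ref{lem double} shows that $2e$ is a sum of two points of the support. Hence $e\in N_\Gamma$.
\end{proof}

\begin{rem}
The graph $G$ has $2(n+|P|)+1$ vertices. The proofs of Lemmas \ref{lem half} and \ref{lem round} decide whether $c_e>0$ by one shortest path computation and one computation of strongly connected components. This takes time polynomial in $n+|P|$, uniformly in the surface.
\end{rem}

\section{Saturation}\label{sect sat}

We now determine the surfaces on which condition (A2) can always be dropped.

\begin{thm}\label{thm 2}
For an unpunctured surface $(S,M)$, the following are equivalent.
\begin{itemize}
\item[(a)] $F_\Gamma$ is saturated for every triangulation $T$ and every multi-arc $\Gamma$.
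\item[(b)] $(S,M)$ is a polygon, an annulus, a pair of pants with three marked points, or a torus with one boundary component and one marked point.
\end{itemize}
If $S$ has positive genus and \textup{(b)} fails, then \textup{(a)} already fails for a single arc.
\end{thm}

For the surfaces of genus zero that are not listed in (b), we do not decide whether a single arc suffices.

\subsection{Critical walks}

Fix a lattice point $e$ of $N_\Gamma$. Choose a convex combination $f$ of indicator functions of ideals that has sum $e_\tau$ on each $\tau$. Then $h=h_f$ is a potential, and
\begin{equation}\label{eq mono}
f(p_{\kappa,j})\le f(q_{\kappa,j})\qquad\text{for all }\kappa,j.
\end{equation}
A closed walk is \emph{critical} if it contains a turn, all its edges are tight, and $h\in\frac12+\Z$ at its vertices. Since costs are integers, it is enough to check the last condition at one vertex. A critical walk avoids $o$, and its reverse is critical.

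Let $T^*$ be the dual graph of $T$, with a vertex for each triangle and an edge for each arc. It is a deformation retract of $S$. The turns of a critical walk trace a closed path in $T^*$ without backtracking, which we call its \emph{itinerary}. Recall that such a path is not null-homotopic, and that it is determined by its free homotopy class up to the choice of starting point.

\begin{lem}\label{lem uncross}
For every critical walk $W$, there are critical walks that together use the same corners as $W$ and whose itineraries are those of pairwise disjoint simple closed curves.
\end{lem}

\begin{proof}
For each occurrence of a turn in $W$, draw a segment in its triangle joining the two gaps of the turn. These segments can be drawn disjointly, because on each side of a triangle the gaps used by one corner weakly precede those used by the other.

Fix an arc $\tau$ and a crossing direction, and label each gate $u$ with this direction by $|R(u)|$. Every passage of $W$ across $\tau$ connects a segment behind $\tau$ to a segment in front of $\tau$. Let $a_1\le\dots\le a_k$ and $b_1\le\dots\le b_k$ be the labels at which the segments behind and in front end, listed in their order along $\tau$. After reversing some of the passages, we get a permutation $\pi$ and, for each $i$, a sequence of tight steps from $a_i$ to $b_{\pi(i)}$.

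We claim that the steps leading directly from $a_i$ to $b_i$ are tight. Suppose that $a_i\le l<b_i$. At least $i$ of the $a$'s, and fewer than $i$ of the $b$'s, are at most $l$. So one of the sequences above starts at a label $\le l$ and ends at a label $>l$. It contains the step $l\to l+1$, which is therefore tight. In the same way, the step $l+1\to l$ is tight if $b_i\le l<a_i$.

Now connect the $i$-th segment behind $\tau$ to the $i$-th segment in front of $\tau$, for all $i$ and $\tau$. This produces disjoint simple closed curves. By the claim, and because reverses of tight edges are tight, each curve gives a closed walk of tight edges. This walk contains a turn of $W$ or the reverse of one, so it is critical.
\end{proof}

\begin{lem}\label{lem boundary}
Let $C$ be a boundary component with exactly one marked point $z$. Then no critical walk has an itinerary that is homotopic to $C$.
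\end{lem}

\begin{proof}
Let $\Delta$ be the triangle having $C$ as a side. Its other two sides are incident to $z$ and different from $C$, so they are arcs. They form a corner $\kappa$. The itinerary homotopic to $C$, oriented so that $C$ is on its right, goes around $z$ by right turns and closes up with one left turn at $\kappa$. Suppose that a critical walk has this itinerary, and let $g_i$, $i\in\Z/r\Z$, be its successive gates.

Consider the pairs $(i,p)$ with $p\in R(g_i)$. We define the \emph{successor} of such a pair according to the type of the edge $g_i\to g_{i+1}$.
\begin{itemize}
\item For a step, the successor of $(i,p)$ is $(i+1,p)$, provided that $p\in R(g_{i+1})$.
\item For a right turn at a corner $\kappa'$, the successor of $(i,p_{\kappa',l})$ is $(i+1,q_{\kappa',l})$. This matches $R(g_i)$ with $R(g_{i+1})$. Since the turn is tight, (\ref{eq mono}) shows that matched points have the same value of $f$.
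\item For the left turn $\bar v_{\kappa,j}\to\bar u_{\kappa,j}$, the successor of $(i,q_{\kappa,l})$ is $(i+1,p_{\kappa,l})$, for $l>j$. By (\ref{eq mono}), the value of $f$ does not increase. Since no arc crosses $C$, the unmatched points of $R(g_i)$ and $R(g_{i+1})$ are ends of terminal pieces in $\Delta$.
\end{itemize}
Taking successors follows an arc of $\Gamma$ without changing direction, so it never returns to the initial pair. The pairs therefore split into finite maximal sequences of successors, and $f$ is non-increasing along each of them.

Such a sequence begins either with a left step over its first point, where $f=0$ by tightness, or at a terminal piece of $\Delta$ on $s(\kappa)$. It ends either with a right step over its last point, where $f=1$ by tightness, or at a terminal piece of $\Delta$ on $t(\kappa)$.

Terminal pieces on two different sides of $\Delta$ would cross. Hence either all sequences begin with $f=0$, or all end with $f=1$. As $0\le f\le 1$, the function $f$ is an integer at every point of every $R(g_i)$. So $h(g_i)$ is an integer, a contradiction.
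\end{proof}

\subsection{Proof that (b) implies (a)}

Suppose that $e$ is a lattice point of $N_\Gamma$ with $c_e=0$, and choose $f$ as above. By Theorem \ref{thm 1}, condition (A2) fails for some $u,W_1,W_2$. The closed walk $W=W_1W_2$ has cost zero, so its edges are tight, and $h(u)\in\frac12+\Z$ by (\ref{eq tight}). Hence $W$ avoids $o$. It contains a turn, since steps do not change the crossing direction. Thus $W$ is a critical walk whose itinerary crosses some arc in both directions.

For a polygon, $T^*$ is a tree and has no closed path without backtracking. For an annulus, $T^*$ has exactly one cycle, and every such path runs around this cycle in a fixed direction. Both cases are therefore impossible.

In the other two cases, every boundary component has exactly one marked point. The simple closed curves given by Lemma \ref{lem uncross} are not null-homotopic, and by Lemma \ref{lem boundary} they are not homotopic to boundary components. A pair of pants contains no such curve.

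On the one-holed torus, disjoint curves of this kind are isotopic. So they all have the same itinerary $L$, up to reversal, and $W$ uses only corners of $L$. Since there is only one marked point, no arc of $T$ is parallel to the boundary. After shrinking the boundary to a puncture, we can thus represent both $L$ and any arc $\tau$ by straight lines in $(\mathbb R^2\setminus\Z^2)/\Z^2$. Their minimal number of crossings is therefore the absolute value of their algebraic intersection number. Having no backtracking, $L$ attains this minimum, so it always crosses $\tau$ in the same direction.

On the arcs crossed by $L$, call a gate positive if it has this direction, and negative otherwise. Steps preserve the sign, and so do all turns at corners of $L$. So $W$ cannot contain both $u$ and $\bar u$, a contradiction. \qed

\subsection{Proof that (a) implies (b)}

We need one more example.

\begin{lem}\label{lem pants}
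Statement \textup{(a)} fails for the pair of pants with four marked points.
\end{lem}

\begin{proof}
Glue six triangles whose sides, in clockwise order, are
\[
(1,2,5),\quad(2,3,4),\quad(3,4,8),\quad(5,6,7),\quad(6,7,9),\quad(1,10,11).
\]
This gives a pair of pants with boundary components $\tau_8$, $\tau_9$ and $\tau_{10}\cup\tau_{11}$. Let $z_1$ and $z_2$ be the marked points on $\tau_8$ and $\tau_9$, and let $z'$ be the vertex opposite to $\tau_1$ in the last triangle. Consider the curves
\[
\begin{array}{lll}
\gamma_0:&1<2<3<4<2<5<6<7<5<1&\text{from $z'$ to $z'$},\\
\gamma_1:&4>3<4<2>1&\text{from $z_1$ to $z'$},\\
\gamma_2:&6<7>6>5<1&\text{from $z_2$ to $z'$}.
\end{array}
\]
The curves $\gamma_1$ and $\gamma_2$ spiral out of the two annuli bounded by $\tau_2$ and $\tau_5$, and then run side by side across $\tau_1$ to $z'$. The curve $\gamma_0$ runs along the boundary $\tau_{10}\cup\tau_{11}$. So they form a multi-arc $\Gamma$.

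The third and fourth points of $\gamma_2$ form an ideal with vector $(0,0,0,0,1,1,0)$. All points of $\gamma_0$, the first two of $\gamma_1$ and the first four of $\gamma_2$ form an ideal with vector $(2,2,2,2,3,3,2)$. So the midpoint $(1,1,1,1,2,2,1)$ lies in $N_\Gamma$.

For any ideal, the contributions of $\gamma_0,\gamma_1,\gamma_2$ to $e_5-e_2$ are at most $0,0,1$. If all three bounds are attained, then $\gamma_0$ contributes $0$ or $2$ to $e_2$, and the other arcs contribute $0$. Thus every point of the support with $e_5-e_2=1$ has $e_2$ even. The midpoint is therefore not in the support.
\end{proof}

Let $(S',M')$ be a component of a surface obtained by cutting $(S,M)$ along compatible arcs. A triangulation of $S'$ extends to one of $S$, and a multi-arc in $S'$ has the same labelled poset $P$ in both surfaces. So if (a) fails for $S'$, it fails for $S$ with the same multi-arc.

Write $(g,b,m)$ for the genus, the number of boundary components and the number of marked points. If $b\ge2$, cutting along an arc between two boundary components gives $(g,b-1,m+2)$. If $g\ge1$, cutting along a non-separating arc with both ends on one boundary component gives $(g-1,b+1,m+2)$. If $m>b$ and $S$ is not a disk, cutting off a triangle gives $(g,b,m-1)$.

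Suppose that (b) fails. If $g\ge1$, the first two operations lead to $(1,1,m')$ with $m'\ge2$, and the third then leads to $(1,1,2)$. Example \ref{ex torus} provides a single arc whose $F$-polynomial is not saturated. If $g=0$, then $b\ge3$. The first operation leads to $(0,3,m')$ with $m'\ge4$, and the third then leads to $(0,3,4)$, where Lemma \ref{lem pants} applies. This completes the proof of Theorem \ref{thm 2}. \qed

\end{document}
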